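# Absence of KPZ statistics for weak domain walls in a Heisenberg spin circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin transport in the Heisenberg chain has the Kardar–Parisi–Zhang (KPZ) exponent, but the measured higher moments disagree with KPZ statistics. For a domain wall whose bias $\mu$ vanishes as the time $t$ grows, this disagreement has rested on finite-time data. We treat the integrable Heisenberg circuit rigorously for all $\mu\le t^{-\gamma}$ with $\gamma>1/3$. The transferred magnetization has variance $t^{2/3+o(1)}$, mean $\mu t^{2/3+o(1)}$, and skewness of size at most $\mu t^{1/3+o(1)}$. No centering or rescaling makes it converge to a KPZ law. Up to an arbitrarily small loss in the exponent, this range reaches the predicted crossover to diffusion.

A dynamical universality class describes infinitely long times, so finite-time data can leave it undecided. The infinite-temperature Heisenberg chain is a case in point. Its spin correlations closely follow the KPZ scaling function [1], and a cold-atom experiment found a skewness compatible with KPZ [2]. At zero bias, however, the transferred magnetization is symmetrically distributed, which excludes the stationary KPZ law [3,4].

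Rosenberg *et al.* [5] measured this distribution for up to 23 cycles. They pointed out that joint limits $\mu\to0$, $t\to\infty$ can escape both the symmetry argument and the crossover to diffusion expected at $t\sim\mu^{-3}$ [6]. Their skewness appeared to depend only on $\mu t^{2/3}$ and approached the Tracy–Widom value. The kurtosis contradicted KPZ at the accessible times, but later times remained open.

Subsequent simulations reached longer times [7] and supported the KPZ form of two-point quantities [8]. On the rigorous side, Takasan [9] proved that the equilibrium spin correlation of the Hamiltonian chain has second spatial moment $t^{4/3+o(1)}$; related independent derivations are cited there. That theorem concerns linear response and does not control higher moments or nonzero bias.

Here we determine the growth exponents of the moments at nonzero bias and exclude KPZ statistics in these joint limits.

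## Domain walls in the Heisenberg circuit

One cycle is $U=U_2U_1$, where $U_1$ applies fSim$(\theta,\phi)$ gates to the bonds $(2x,2x+1)$ and $U_2$ applies them to the other bonds. The chain is longer than the light cone. The isotropic point is $\phi=2\theta$, and we fix $0<\theta<\pi/2$. Up to $z$ rotations that do not affect the statistics, the isotropic gate is $G=e^{-i\theta\,\mathrm{SWAP}}$ [10].

As in Ref. [5], the initial state is
$$
\rho\propto e^{-2\mu D},\qquad D=\sum_{x\ge1}S^z_x-\sum_{x\le0}S^z_x,\qquad \mu\ge0 .
$$
The transferred magnetization $M$ is the difference between the values of $D$ measured at times $t$ and $0$, and $|M|\le2t$. Its variance, skewness and excess kurtosis are $\sigma^2$, $\mathcal S$ and $\mathcal Q$.

For all gate angles and all times,
$$
P(-M)=e^{-2\mu M}P(M). \tag{1}
$$
This is an instance of the exchange fluctuation theorem [11]. It strongly constrains typical fluctuations when $\mu M$ stays bounded, so the main task is to find the size of $M$.

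## Mean and variance at nonzero bias

**Theorem 1.** *Fix $\gamma>1/3$. At the isotropic point, as $t\to\infty$ and uniformly in $0\le\mu\le t^{-\gamma}$,*
$$
\langle|M|^p\rangle=t^{p/3+o(1)}\quad\text{for each }p\ge2, \tag{2}
$$
$$
\sigma^2=t^{2/3+o(1)},\qquad \langle M\rangle=(1+o(1))\,\mu\sigma^2 . \tag{3}
$$

For $\mu\gg t^{-1/2}$, the initial state is asymptotically orthogonal to equilibrium inside the light cone. Equilibrium moment bounds therefore cannot simply be carried over. We instead dress the wall on about $t^{2/3}$ sites and obtain a nearby state that is almost stationary.

The dressing uses the method of Ref. [9], which averages the current over auxiliary-spin transformations of several sizes. We prove the version needed here, for the circuit and for all $L^p$ norms. The passage from this estimate to the biased distribution is new.

## Higher moments and limit laws

**Theorem 2.** *Under the hypotheses of Theorem 1,*
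$$
\mathcal S=\mu\sigma\mathcal Q+O(\mu^3t^{1+o(1)}),\qquad |\mathcal S|\le\mu t^{1/3+o(1)}\to0 .
$$

The first relation is familiar at fixed $t$ as $\mu\to0$ [12], and it agrees with the one-cycle formulas of Ref. [5]. The new content is the control of the error as $t$ grows. At fixed $\mu t^{2/3}$, the theorem gives $|\mathcal S|\le t^{-1/3+o(1)}$. The observed collapse of the skewness onto a nonzero function of $\mu t^{2/3}$ is thus a finite-time effect.

By a *KPZ law* we mean a one-point law of the KPZ fixed point, up to shift, scale and reflection. The initial height may be deterministic or random, and is normalized to vanish at the origin. This class contains the GUE and GOE Tracy–Widom laws, the Baik–Rains law, and the crossovers among them.

**Theorem 3.** *For any gate angles, let $t\to\infty$ with $\mu=\mu_t$. If $\mu_tM$ is bounded in probability, then $(M-a_t)/b_t$ does not converge to a KPZ law for any $a_t$ and $b_t>0$. In particular:*

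*(i) At the isotropic point, no normalization gives a KPZ limit if $\mu_t\le t^{-\gamma}$ with $\gamma>1/3$.*

*(ii) If $\mu_t=O(t^{-1/3})$, then $M/t^{1/3}$ has no KPZ limit.*

| Limit | Status in Ref. [5] | This work |
|---|---|---|
| $\mu\to0$ first | KPZ excluded by symmetry | Included in Theorems 1–3 |
| $\mu t^{2/3}$ fixed | Kurtosis disagrees for $t\le23$ | $\mathcal S\to0$; no KPZ law |
| $\mu=t^{-\gamma}$, $\gamma>1/3$ | Open at long times | $\mathcal S\to0$; no KPZ law |
| $\mu t^{1/3}$ fixed | Open at long times | No KPZ law for $M/t^{1/3}$ |
| $\mu t^{1/3}\to\infty$ | Diffusion predicted | Not treated |

## Discussion and outlook

In the range of Theorem 1, the two main observations of Ref. [5] hold asymptotically: the first two moments are superdiffusive, and the distribution is not KPZ. The small parameter that controls the asymmetry is $\mu t^{1/3}$.

We do not determine the limiting kurtosis, so the symmetric two-mode theory of Ref. [4] is not tested. Removing the factors $t^{o(1)}$ and treating the diffusive side of the crossover require further arguments.

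# Supplementary Materials

Section S1 reduces all three theorems to Eq. (2), which is proved in Sections S2–S5.

## S1. The fluctuation relation and its consequences

**Proof of Eq. (1).** Write $U^t=U_2W$ with $W=U_1U_2\cdots U_1$. The last layer $U_2$ commutes with $D$ and can be dropped. Each gate is a symmetric matrix, so $W$ is symmetric too. Exchanging the initial and final bitstrings preserves $|W_{b'b}|^2$, reverses $M$, and multiplies the initial weight by $e^{-2\mu M}$. ∎

**Eq. (3) and Theorem 2 from Eq. (2).** Put $m_k=\langle M^k\rangle$. For odd $k$, Eq. (1) gives
$$
m_k=\langle M^k\tanh\mu M\rangle=\mu m_{k+1}+O(\mu^3m_{k+3}).
$$
By Eq. (2), $\mu^2m_4/m_2\to0$, which yields Eq. (3). The third central moment is $\mu(m_4-3m_2^2)+O(\mu^3m_6)$. The fourth cumulant is $m_4-3m_2^2+O(\mu^2m_6)$. Dividing by $\sigma^3$ and using $|\mathcal Q|\le t^{o(1)}$ proves Theorem 2. ∎

**Proof of Theorem 3.** By the variational formula [13], the fixed-point height stochastically dominates a shifted GUE Tracy–Widom variable. The tails of that variable [14] show that the height has lower tail at most $e^{-cy^3}$ and upper tail at least $e^{-Cy^{3/2}}$ for large $y$. Hence a KPZ law has exactly one sub-Gaussian tail.

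Suppose that $(M-a_t)/b_t$ has a nondegenerate limit. Then $\mu_tb_t$ is bounded, since otherwise $M/b_t\to0$ along a subsequence. Equation (1) gives
$$
P(M>0)\ge P(M<0)\ge e^{-2A}P(M>0,\ \mu_tM\le A).
$$
Neither sign can therefore have probability tending to one, so $a_t/b_t$ is bounded.

Along a subsequence, $\mu_tb_t\to\nu$ and $M/b_t$ converges in law to some $Y$. Testing Eq. (1) against compactly supported functions gives, for $y>0$,
$$
P(Y>y)=\mathbb E\big[e^{2\nu|Y|};\,Y<-y\big].
$$
The lower tail is thus bounded by the upper tail. Conversely, by Cauchy–Schwarz, a sub-Gaussian lower tail forces a sub-Gaussian upper tail. So $Y$ does not have a KPZ law.

Part (i) follows from Eq. (2). In part (ii), convergence would itself make $\mu_tM$ bounded in probability. ∎

## S2. Auxiliary-spin maps

Sections S2 and S3 concern the infinite chain. We write $\operatorname{tr}$ for normalized traces, $(A,B)=\operatorname{tr}A^\dagger B$, and $\|A\|_p=(\operatorname{tr}|A|^p)^{1/p}$. The partial traces $E_{\ge x}$ and $E_{<x}$ keep the indicated sites. Let $\alpha(O)=U^\dagger OU$, and let $\tau$ be the left shift by two sites. The current per cycle is supported on sites $0,1$:
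$$
j=\alpha(D)-D=2(S_0^z-G^\dagger S_0^zG).
$$

A quantity is *negligible* if it is $O(t^{-A})$ for every $A$. By interpolation, an operator that is negligible in $L^2$ and has polynomially bounded operator norm is negligible in every $L^p$, $p<\infty$. Constants may depend on $\theta$ and on fixed exponents.

### Definition and algebra

A *probe* is an auxiliary spin $\mathbf J$ of size $s$ and dimension $d=2s+1$, as in Refs. [9,15]. It meets site $x$ through the unitary
$$
L_x=\frac{\mathbf J\cdot\boldsymbol\sigma_x+\frac12-iv_x}{\sqrt{N_x}},\qquad N_x=\frac{d^2}4+v_x^2,\qquad v_x=w-\frac{(-1)^x}2\tan\theta .
$$
We take $w=0$, except for one probe in Section S5, which has $w=s$.

On probe operators, put $\mathbf KO=[\mathbf J,O]$ and $\mathbf BO=\{\mathbf J,O\}$. An operator has *rank* $\ell$ if $K^2O=\ell(\ell+1)O$. Multiplying Pauli matrices gives
$$
L^{-1}OL=\Big(1-\frac{K^2}{2N}\Big)O-\frac iN\,\boldsymbol\sigma\cdot\Big(v\mathbf K+\tfrac12\mathbf B\times\mathbf K\Big)O. \tag{S1}
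$$

With $V=L_b\cdots L_a$, define
$$
\Phi_s(O)=\lim_{a\to-\infty}\operatorname{tr}_JV^\dagger OV,\qquad F_b=\lim_{a\to-\infty}\operatorname{tr}_JV^\dagger J^zV .
$$
In the first formula, $b$ lies to the right of the support of $O$. Both limits exist in $L^2$ because the approximants are bounded martingales, and $\|F_b\|_\infty\le s$.

The map $\Phi_s$ contracts every $L^p$ norm, commutes with $\tau$, and does not extend supports to the right. It satisfies
$$
E_{\ge x}\Phi_s=E_{\ge x}\Phi_sE_{\ge x}, \tag{S2}
$$
and so does $\tau$.

**Lemma 1.** *The maps $\Phi_s$ commute with each other and with $\alpha$. With $\Lambda_x=1-1/N_x$, and for any $Z$ supported on $x\le0$,*
$$
\Phi_sj=j+2(\alpha-1)F_0, \tag{S3}
$$
$$
\big(F_2,\ j+(\alpha-1)Z\big)=\Lambda_0(\Lambda_1-\Lambda_0)\big[\tfrac23s(s+1)-(F_0,Z)\big]. \tag{S4}
$$

*Proof.* Two rows $V$ are exchanged by the higher-spin $R$ matrix, which acts only on the probes and is unitary for real $w-w'$ [16]. Tracing the probes shows that the maps commute.

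The gate obeys the Yang–Baxter relation
$$
G\,L_1(v_1)L_0(v_0)=L_1(v_0)L_0(v_1)\,G. \tag{S5}
$$
Each layer thus exchanges the two values of $v_x$. Two layers restore them, so $\Phi_s\alpha=\alpha\Phi_s$. If a prime denotes the exchanged pattern, Eq. (S5) also gives
$$
F_x=U_1^\dagger F_x'U_1\quad(x\text{ odd}),\qquad F_x'=U_2^\dagger F_xU_2\quad(x\text{ even}).
$$
Spin conservation gives $\Phi_sS_0^z=S_0^z+F_{-1}-F_0$. Its primed version gives $\Phi_s(G^\dagger S^z_0G)=G^\dagger S^z_0G+F_{-1}-\alpha F_0$. Subtraction proves Eq. (S3).

By Eq. (S1), $E_{<x}F_x=\Lambda_xF_{x-1}$. Hence
$$
(F_1,Z)=\Lambda_1(F_0,Z),\qquad (F_1,\alpha Z)=(F_1',U_2^\dagger ZU_2)=\Lambda_0(F_0,Z).
$$
Put $c_s=s(s+1)/3$. Spin conservation gives $(F_0,S_0^z)=c_s(1-\Lambda_0)$. Therefore
$$
(F_1,j)=2c_s\big[\Lambda_1(1-\Lambda_0)-\Lambda_0(1-\Lambda_1)\big]=2c_s(\Lambda_1-\Lambda_0).
$$
Passing from $F_1$ to $F_2$ multiplies these overlaps by $\Lambda_2=\Lambda_0$. ∎

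### Locality

**Lemma 2.** *The map $\Phi_s$ is a trace-preserving automorphism. For $O$ supported on $[x,\infty)$,*
$$
\|(1-E_{\ge x-R})\Phi_sO\|_2\le d^{3/2}e^{-cR/d^2}\|O\|_2 .
$$
*The mirror-image statement holds for $\Phi_s^*=\Phi_s^{-1}$.*

*Proof.* Conjugate a probe operator by the gates of successive fresh sites. The operation is rotation covariant, and each rank occurs once in the probe algebra. After averaging over an initial multiplet, the squared weights of the ranks therefore evolve by a Markov chain.

The vector operator $\mathbf B$ changes $\ell$ by $\pm1$, because $\mathbf B\cdot\mathbf K=0$. Its total squared matrix elements are
$$
b_+=\frac{(\ell+1)(d^2-(\ell+1)^2)}{2\ell+1},\qquad b_-=\frac{\ell(d^2-\ell^2)}{2\ell+1}.
$$
These follow recursively from $B^2+K^2=d^2-1$ and $(2\ell+1)b_+(\ell)=(2\ell+3)b_-(\ell+1)$.

Since $i\mathbf B\times\mathbf K=\frac12[K^2,\mathbf B]-\mathbf B$, Eq. (S1) gives the jump probabilities $p_+=\ell^2b_+/(4N^2)$ and $p_-=(\ell+1)^2b_-/(4N^2)$. The drift is
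$$
p_+-p_-=-\frac{\ell(\ell+1)\,[d^2+\ell(\ell+1)]}{4N^2(2\ell+1)}\le-\frac{2c\,\ell}{d^2}.
$$
After $R$ sites, the weight outside rank zero is at most $d\,e^{-2cR/d^2}$.

Now conjugate $O$ by the gates on $[x,\infty)$ and expand in an orthonormal basis of $d^2$ probe operators. After $R$ further sites, Cauchy–Schwarz bounds the part that acts on the probe by $d^{3/2}e^{-cR/d^2}\|O\|_2$. Further gates leave the other part unchanged.

This proves the estimate and shows that $V^\dagger OV\to\Phi_sO$ in $L^2$. So $\Phi_s$ is multiplicative and isometric. Its adjoint is the reflected construction with gates $L_x^\dagger$, which is isometric by the same argument. ∎

### Repeated probes

Take $n$ probes of equal size. Let $W_x$ be the product of their gates at site $x$, and let $\mathcal T_xO=W_x^{-1}OW_x$.

**Lemma 3.** *Suppose that $O$ does not act on $x$ and has rank at most $q$ in each probe. Then $\mathcal T_xO$ has rank at most $q+2$. For complex $|v_x|\le d/(4n)$ and $2\le p\le\infty$,*
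$$
\|\mathcal T_xO-O\|_p\le C_q\frac nd\|O\|_p,\qquad \|\operatorname{tr}_x\mathcal T_xO-O\|_p\le C_q\frac{n^2}{d^2}\|O\|_p .
$$

*Proof.* Each gate and its inverse have rank at most one, and $\|L\|_\infty\|L^{-1}\|_\infty\le1+2/n$. Bernstein's inequality for trigonometric polynomials gives $\|K^aO\|_p\le q\|O\|_p$.

The change $\delta_k$ of $O$ after $k$ gates obeys
$$
\delta_k=L^{-1}[O,L]+L^{-1}\delta_{k-1}L .
$$
The first term has norm at most $C_q\|O\|_p/d$, which proves the first bound.

By Eq. (S1), the partial trace of that term has norm at most $C_q\|O\|_p/d^2$. Cyclicity of the trace at site $x$ gives
$$
\operatorname{tr}_x(L^{-1}\delta_{k-1}L-\delta_{k-1})=N^{-1/2}\sum_aK^a\operatorname{tr}_x(\sigma^a\delta_{k-1}L),
$$
whose norm is at most $C_q\|\delta_{k-1}\|_p/d$. Summing over $k$ proves the second bound. ∎

**Lemma 4.** *(a) For all $n$, $\|E_{<0}\Phi_s^nj\|_\infty\le Cn^4/d^2$.*

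*(b) Let $h=\lceil\log^2t\rceil$. If $1\le r\le\min(t,d^2t^{-\kappa})$ for a fixed $\kappa>0$, then $E_{\ge-r}\Phi_s^nj$ is negligible, uniformly in $n\ge h$.*

*Proof.* (a) Let $\Sigma$ be the total $z$ spin of the probes, and put $g(v_x)=\operatorname{tr}_x\mathcal T_x\Sigma-\Sigma$. Spin conservation and Eq. (S5) give
$$
\operatorname{tr}_{0,1}W_0^\dagger W_1^\dagger jW_1W_0=2[g(v_1)-g(v_0)].
$$
By Lemma 3, the analytic function $g$ has norm at most $Cn^3/d$ on $|v|\le d/(4n)$. When $d\ge Cn$, Cauchy's estimate bounds the difference by $Cn^4/d^2$. The remaining gates and traces are contractions. When $d<Cn$, the claim is trivial.

(b) By Eq. (S2), it suffices to take $n=h$. Put $O=W_0^\dagger W_1^\dagger jW_1W_0$, which has rank at most four. For $A\subset[-r,-1]$, let
$$
Y(A)=\operatorname{tr}_J\Big(\prod_{x\in A}\mathcal T_x\Big)O,
$$
with the rightmost site acting first. We must bound $Y([-r,-1])$.

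Fix $k$ and suppose first that $|A|\le k$. Then $Y(A)$ results from applying the one-probe map $h$ times on the short chain $A\cup\{0,1\}$. As $s\to\infty$, traces of polynomials in $\mathbf J/s$ converge to spherical averages. The one-probe map therefore converges to a global $\pi$ rotation averaged over its axis, which multiplies vector operators by $-1/3$. The map preserves the vector sector, and $j$ belongs to it. Hence $\|Y(A)\|_2\le2^{-h}\|j\|_2$ for large $t$.

Next, expand the product over the sites $-1,\dots,-m$ in $\Delta_x=\mathcal T_x-1$. Let $O_m^{(i)}$ be the term of order $i$, before tracing the probes. It has rank at most $4+2i$, and
$$
O_m^{(i)}=\sum_{l\le m}\Delta_{-l}O_{l-1}^{(i-1)} .
$$
The summands become orthogonal once their partial traces at $-l$ are subtracted. Lemma 3 and induction give $\|O_m^{(i)}\|_2\le C_i(h\sqrt r/d)^i$.

The remainder beyond order $k$ obeys $R_m=\mathcal T_{-m}R_{m-1}+\Delta_{-m}O^{(k)}_{m-1}$. The traced terms through order $k$ are signed sums of at most $C_kr^k$ operators $Y(A)$ with $|A|\le k$. Consequently
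$$
\|Y([-r,-1])\|_2\le C_k\big[r^k2^{-h}+r(ht^{-\kappa/2})^k\big].
$$
Since $k$ is arbitrary, this is negligible. ∎

## S3. Suppression of the current

Say that a map $\mathcal K$ has *range* $r$ if, for every $x$, the maps $(1-E_{\ge x-r})\mathcal KE_{\ge x}$ and $E_{<x-r}\mathcal K(1-E_{<x})$ have negligible norm on $L^2$. Ranges add in products of polynomially many of our maps.

**Proposition.** *Fix a small $\eta>0$. For large $t$ there is a convex combination $\mathcal K$ of products of the maps $\Phi_s$ and $\tau$, of range $r\le t^{2/3+\eta}$, such that*
$$
\mathcal Kj=j+(\alpha-1)Z,\qquad \|\mathcal Kj\|_p\le C_pt^{-2/3+\eta}\quad(2\le p<\infty).
$$
*Here $Z=\sum_{-r<x\le0}c_xS_x^z+F$ with $0\le c_x\le2$. The operator $F$ is Hermitian and supported on $x\le0$. It satisfies $\|F\|_\infty\le t^{1/3+\eta}$, and $F-E_{\ge-r}F$ is negligible.*

*Proof.* We use the inequality of Ricard and Xu [17]: noncommutative martingale differences satisfy, for $p\ge2$,
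$$
\Big\|\sum_iA_i\Big\|_p^2\le(p-1)\sum_i\|A_i\|_p^2. \tag{S6}
$$
Set $\epsilon=\eta/10$, $n=\lceil t^\epsilon\rceil$, $\omega=t^{\epsilon^2}$, $r_k=2\lceil8n\omega^2\rceil^k$, and $d_k=2s_k+1=\lceil\sqrt{\omega r_k}\rceil$. Starting from $\mathcal K_0=1$, define
$$
\mathcal K_{k+1}=\Big(\frac1n\sum_{i=0}^{n-1}\tau^{ir_k}\Big)\Big(\frac1n\sum_{i=0}^{n-1}\Phi_{s_k}^i\Big)\mathcal K_k .
$$
By Lemma 2, $\Phi_{s_k}$ has range $\lceil\omega d_k^2\rceil$, so $\mathcal K_k$ has range $r_k$. Write $X_k=\mathcal K_kj$, $\Phi=\Phi_{s_k}$ and $Y=n^{-1}\sum_i\Phi^iX_k$.

*The probe average.* Up to a negligible error, $X_k$ lies in the algebra $\mathcal A$ of sites $x\ge-r_k$. The algebras $\Phi^i\mathcal A$ increase with $i$, because $\Phi^{-1}$ does not extend supports to the left. Commutativity and Eq. (S2) give
$$
\|E_{\ge-r_k}\Phi^hX_k\|_2\le\|E_{\ge-r_k}\Phi^hj\|_2,
$$
which is negligible by Lemma 4(b). In each residue class of $i$ modulo $h$, the operators $\Phi^iX_k$ are thus martingale differences up to negligible errors. Equation (S6) gives $\|Y\|_p\le C_p\sqrt{h/n}\,\|X_k\|_p$, plus a negligible term.

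*The spatial average.* We also have $Y=\mathcal K_k\,n^{-1}\sum_i\Phi^ij$. The range of $\mathcal K_k$ and Lemma 4(a) give $\|E_{<-r_k}Y\|_p\le C_pn^4/r_k$. The rest of $Y$ is supported on $x\le1$ and is annihilated by $E_{<-r_k}$. Its translates by multiples of $2r_k$ sites are martingale differences, so Eq. (S6) gains another factor $C_p/\sqrt n$.

For large $t$, the two estimates combine to give
$$
\|X_{k+1}\|_p\le\frac\omega n\|X_k\|_p+\frac{C_pn^4}{r_k}.
$$
Hence $y_k=r_k\|X_k\|_p$ obeys $y_{k+1}\le9\omega^3y_k+C_pn^5\omega^2$. Stop at the first $k$ with $r_k\ge t^{2/3}$. Then $k\le1/\epsilon$, $r_k\le Ct^{2/3+2\epsilon}$, and $y_k\le C_pt^{9\epsilon}$. This proves the norm bound.

To obtain $Z$, iterate Eq. (S3) together with $\tau j=j+2(\alpha-1)(S^z_{-1}+S_0^z)$, applying the shifts last. The shifts produce the linear part of $Z$. The probes produce $F$, and $\|F\|_\infty$ is at most twice their total spin, which is $O(t^{1/3+2\epsilon})$. The proof of Lemma 2, applied to $J^z$, localizes each $F_0$. Adding ranges then localizes $F$. ∎

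## S4. The dressed wall and the upper bound

Fix $\eta<\min\{1/42,(\gamma-\frac13)/32\}$ and put $\zeta=\mu t^{1/3+\eta}$. We assume $\mu>0$; the case $\mu=0$ follows by continuity at fixed $t$.

Replace $F$ by $E_{\ge-r}F$. Then $X=j+(\alpha-1)Z$ still obeys the $L^p$ bound of the Proposition, and $\|X\|_\infty\le Ct^{1/3+\eta}$. Both $X$ and $Z$ are supported in $I=[-r-2,3]$. On a sufficiently long finite chain,
$$
\alpha(D+Z)=D+Z+X .
$$

Let $D_I$ be the part of $D$ in $I$, and let $Y,Y'$ be any of $0$, $D_I$, $D_I+Z$, $D_I+Z+X$. Each is a sum of spins $S^z_x$ with bounded coefficients, plus an operator of norm $O(t^{1/3+\eta})$. Since $\mu^2|I|\le1$ and $\zeta\le1$, we have $\operatorname{tr}e^{a\mu Y}\le C_a$ for every real $a$. Duhamel's formula and Hölder's inequality give, for $0\le a\le1$,
$$
\|e^{-a\mu Y}-e^{-a\mu Y'}\|_p\le C_p\mu\|Y-Y'\|_{2p}\le C_p\zeta. \tag{S7}
$$

Fix an integer $k\ge1$, and write $|\cdot|_p$ for unnormalized Schatten norms. With $\mathcal Z=\operatorname{Tr}e^{-2\mu D}$, define
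$$
\psi=\rho^{1/(2k)},\qquad \xi=\frac{e^{-\mu(D+Z)/k}}{\mathcal Z^{1/(2k)}},\qquad g=\psi-\xi,\qquad f=\alpha(\xi)-\xi,\qquad \partial=[\psi,\cdot\,].
$$
The operators $\psi,g,f$ share one tensor factor outside $I$, of unit $|\cdot|_{2k}$ norm. Inside $I$ they share a scalar normalization of at most $2^{-|I|/(2k)}$. By Eq. (S7), their remaining factors are $1+O(\zeta)$, $O(\zeta)$ and $O(\zeta/t)$ in every normalized $L^p$ norm with $p<\infty$. Each commutator with $\psi$ therefore gains a factor $\zeta$:
$$
|\partial^{l-1}g|_{2k/l}\le C\zeta^l,\qquad |\partial^{l-1}f|_{2k/l}\le C\zeta^l/t\qquad(1\le l\le k).
$$

Since $[\xi,U]=Uf$,
$$
\partial U^m=[g,U^m]+\sum_{i=0}^{m-1}U^{m-i}fU^i .
$$
Leibniz's rule, Hölder's inequality and induction on $l$ give
$$
|\partial^lU^m|_{2k/l}\le C_k\zeta^l\qquad(m\le t,\ 1\le l\le k). \tag{S8}
$$
Evaluating the case $l=k$ in the bitstring basis gives
$$
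\big\langle(1-e^{-\mu M/k})^{2k}\big\rangle=|\partial^kU^t|_2^2\le C_k\zeta^{2k}.
$$
Thus $\langle\min(1,\mu|M|)^{2k}\rangle\le C_k\zeta^{2k}$ for every $k$.

Because $\zeta$ is bounded by a negative power of $t$, the event $\mu|M|>1$ has negligible probability. Together with $|M|\le2t$, this yields $\langle M^{2k}\rangle\le C_kt^{2k(1/3+\eta)}$. As $\eta$ is arbitrarily small, the upper bound in Eq. (2) follows.

## S5. The lower bound

We test the evolving state against a nearly conserved observable, in the spirit of the equilibrium bounds of Refs. [9,18]. Keep the notation of Section S4, with $k=1$.

Let $\mathcal K',Z'$ be given by the Proposition at time $t^{1+21\eta}$. Take a probe with $w=s=\lceil t^{1/3+10\eta}\rceil$, and set $\Omega=\mathcal K'^*F_2$. Then $\|\Omega\|_\infty\le s$.

We have $\mathcal K'X=j+(\alpha-1)(Z'+\mathcal K'Z)$, where $\|Z'+\mathcal K'Z\|_2\le Ct^{1/3+9\eta}=o(s)$. Also $\Lambda_1-\Lambda_0=2s\tan\theta/(N_0N_1)\asymp s^{-3}$. Equation (S4) therefore gives
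$$
(\Omega,X)\ge c/s. \tag{S9}
$$
By Eq. (S3), $(\alpha-1)\Omega=\frac12\tau^{-1}(\Phi_s-1)\mathcal K'^*j$. The map $\mathcal K'$ is normal on $L^2$, being an average of commuting unitaries. Hence
$$
\|(\alpha-1)\Omega\|_2\le\|\mathcal K'j\|_2\le Ct^{-2/3-25\eta/2}. \tag{S10}
$$
By Lemma 2, we may truncate $\Omega$ with negligible error to an interval $I'\supset I$ of length at most $s^2t^{2\eta}$. On $I'$, Eq. (S7) holds with $\zeta'=\mu st^\eta$ in place of $\zeta$.

Put $\varphi=\Omega\xi$ and $\psi_m=U^m\rho^{1/2}U^{-m}$. Hölder's inequality bounds $|(\alpha\Omega-\Omega)\xi|_2$ by $C_q\|\alpha\Omega-\Omega\|_q$ for any $q>2$. Taking $q$ close to $2$ and interpolating in Eq. (S10) gives
$$
|\alpha\varphi-\varphi|_2\le C\big(t^{-2/3-12\eta}+s\zeta/t\big).
$$
Equation (S8) and the bounds on $f$ and $g$ give $|\psi_m-\alpha\xi|_2\le C\zeta$ for $m\le t$. Therefore
$$
\operatorname{Tr}\varphi^\dagger(\psi_{m+1}-\psi_m)=\operatorname{Tr}(\alpha\varphi-\varphi)^\dagger\psi_m=-\operatorname{Tr}\varphi^\dagger f+O\big(\zeta\,|\alpha\varphi-\varphi|_2\big).
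$$
Duhamel's formula for $f$ and Eq. (S7) on $I'$ give
$$
-\operatorname{Tr}\varphi^\dagger f=\mu(\Omega,X)+O\big(\mu s\zeta'\|X\|_4\big).
$$

Relative to $\mu/s$, the three errors are $O(t^{-\eta})$, $O(\mu t^{1/3+22\eta})$ and $O(\mu t^{1/3+32\eta})$. All three tend to zero. Summing over $m<t$, and using Eq. (S9) and $|\varphi|_2\le Cs$, we find
$$
|\psi_t-\psi_0|_2\ge c\mu t/s^2 .
$$
Finally, Eq. (1) gives
$$
|\psi_t-\psi_0|_2^2=\big\langle(1-e^{-\mu M})^2\big\rangle=2\langle1-\operatorname{sech}\mu M\rangle\le\mu^2\langle M^2\rangle .
$$
Hence $\langle M^2\rangle\ge ct^{2/3-40\eta}$. Jensen's inequality extends this bound to all $p\ge2$. As $\eta$ is arbitrarily small, Eq. (2) is proved. ∎
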